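\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A unitary Segal--Bargmann transform with a positive measure for
symmetric spaces of the noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a unitary Segal--Bargmann transform, with a positive measure on
the whole phase space, for every locally symmetric space of the noncompact
type. It requires neither a shift operator nor analytic continuation in a
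radius. The transform evaluates the holomorphic extension of $e^{s\Delta/2}f$
at a time $s$ that is constant at low momentum and decreases at high momentum.
The measure is the law of a stopped Brownian motion on the dual compact space.
We prove isometry, surjectivity and inversion theorems. We also show that
Stenzel's integral, formed with the true heat kernel of the compact dual,
converges on the whole crown and falls short of $\|f\|^2$ by a positive term
carried by the cut locus. A version of the isometry formula holds for every
connected Lie group.
\end{abstract}

\section{Introduction}

\subsection{Euclidean and compact cases}

Let $X$ be either $\RR^d$ or a simply connected compact symmetric space, and
let $\Delta\le0$ be its Laplacian. For $f\in L^2(X)$ and $t>0$, the function
$F_t=e^{t\Delta/2}f$ extends holomorphically to the complexification of $X$,
which is parameterized by the points $\exp_x(iY)$ with $Y\in T_xX$.

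Let $X'$ be the dual symmetric space, with Laplacian $\Delta'$. Identify
$T_xX$ with $X'$ by sending $Y$ to the exponential of $2Y$, and let $\nu_t$ be
the heat kernel measure of $e^{t\Delta'}$ based at the origin. For $\RR^d$ we
get $d\nu_t=(\pi t)^{-d/2}e^{-|Y|^2/t}dY$. The following theorem is due to
Segal and Bargmann \cite{Se,Ba} for $\RR^d$, to Hall \cite{H1,H2} for compact
groups, and to Stenzel \cite{St1} in general.

\begin{theorem}\label{compact.thm}
The \textbf{isometry formula}. For $f\in L^2(X)$,
\begin{equation}\label{compact.isom}
\|f\|^2=\int_X\int_{T_xX}|F_t(\exp_x iY)|^2\,d\nu_t(Y)\,dx .
\end{equation}

The \textbf{surjectivity theorem}. Every holomorphic function for which this
integral is finite equals $F_t$ for exactly one $f\in L^2(X)$.

The \textbf{inversion formula}. For sufficiently regular $f$,
\[
f(x)=\int_{T_xX}F_t(\exp_x2iY)\,d\nu_{t/2}(Y).
\]
\end{theorem}

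The positivity of $\nu_t$ gives (\ref{compact.isom}) its meaning in quantum
mechanics. It makes $|F_t|^2$ a probability density on phase space, and it
makes the heat kernels based at complex points a family of coherent states
that resolves the identity.

\subsection{The noncompact case}

Hall asked for a unitary Segal--Bargmann transform on a noncompact symmetric
space $X=G/K$ \cite[Open Problem 8]{H3}. Here $F_t$ extends only to the crown
$\Xi$ of Akhiezer and Gindikin \cite{AG,KS2}. Write
$\mathfrak g=\mathfrak k+\fp$ and identify each tangent space with $\fp$. Then
$\Xi$ consists of the points $\exp_x(iY)$ with $Y$ in the bounded set
\[
\cC=\{Y\in\fp:\ \text{the eigenvalues of }\ad Y\text{ lie in }(-\pi/2,\pi/2)\}.
\]

Several substitutes for (\ref{compact.isom}) are known. Kr\"otz, \'Olafsson and
Stanton \cite{KOS} apply a pseudodifferential operator to the orbital
integrals of $|F_t|^2$. \'Olafsson and Schlichtkrull \cite{OS} pass through
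the Radon transform. Hall and Mitchell integrate $|F_t|^2$ over a tube of
radius $R$ and continue the result analytically in $R$. They do this for $G$
complex \cite{HM2,HM3} and for odd-dimensional hyperbolic spaces \cite{HM4}.
None of these formulas is an integral of $|F_t|^2$ against a positive measure.
In fact no invariant positive measure on $\Xi$ works, for any $G$
(Proposition \ref{nogo.prop}).

The obstacle can be seen in $\RR^d$, where a wave packet of momentum $p$ has
$|F_t|^2d\nu_t$ concentrated near $Y=tp$, up to sign. If $Y$ must stay in a
bounded set, large momenta do not fit. We therefore let the time depend on the
momentum: for each $p$ we run the heat equation up to time $t$, unless $sp$
reaches the edge of the permitted set first.

Let $M=\Gamma\backslash X$ be a complete locally symmetric manifold. The group
$\Gamma$ may be trivial, a lattice, or of infinite covolume. Call $D\subset\fp$
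\emph{admissible} if it is an open, convex, Ad-$K$-invariant neighborhood of
$0$ with smooth boundary and $\overline D\subset\cC$. A small ball is an
example. Fix such a $D$ and $t\in(0,\infty]$. With
$|p|_D=\inf\{r>0:p\in rD\}$ and $F_s=e^{s\Delta/2}f$, define
\begin{equation}\label{B.def}
\sigma(p)=\min\big(t,1/|p|_D\big),\qquad
Bf(x,p)=F_{\sigma(p)}\big(\exp_x(i\sigma(p)p)\big).
\end{equation}
Thus $Bf$ is a function on the whole tangent bundle $TM$.

The measure comes from the compact dual $X^c$. The map $Y\mapsto\exp(2Y)$
identifies $\cC$ with the complement in $X^c$ of the cut locus $Z$ of the
origin. Let $L$ be the Laplacian of $X^c$, and let $b_s$ be the diffusion with
generator $L$ starting at $0$. Let $\tau$ be the smaller of $t$ and the exit
time from $D$. We define
\[
\mu=\mu_{D,t}=\text{the law of }b_\tau/\tau .
\]
This is an Ad-$K$-invariant probability measure on $\fp$ with a strictly
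positive density. Our main result is the following.

\begin{theorem}\label{main.thm}
Let $M=\Gamma\backslash G/K$ be a locally symmetric manifold of the noncompact
type, let $D$ be admissible, and let $0<t\le\infty$.

The \textbf{isometry formula}. For all $f\in L^2(M)$,
\begin{equation}\label{main.isom}
\|f\|^2=\int_M\int_{T_xM}|Bf(x,p)|^2\,d\mu(p)\,dx .
\end{equation}

The \textbf{surjectivity theorem}. Let $F(s,z)$ be a smooth $\Gamma$-invariant
function, defined for finite $s\in(0,t]$ and for $z$ in a neighborhood of
$\{\exp_x iY:x\in X,\ Y\in\overline D\}$. Suppose that $F$ is holomorphic in
$z$, that $\partial_sF=\frac12\Delta F$ on $X$, and that
\begin{equation}\label{finite}
\int_M\int_{T_xM}\big|F\big(\sigma(p),\exp_x(i\sigma(p)p)\big)\big|^2
\,d\mu(p)\,dx<\infty .
\end{equation}
Then $F(s,\cdot)|_M=e^{s\Delta/2}f$ for exactly one $f\in L^2(M)$.

The \textbf{inversion formula}. For all $f\in L^2(M)$, with convergence in
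$L^2(M)$,
\begin{equation}\label{main.inv}
f(x)=\lim_{N\to\infty}\int_{|p|\le N}Bf(x,p)\,d\mu_{D/2,\,t/2}(p).
\end{equation}
\end{theorem}

In the setting of Theorem \ref{compact.thm} there is no need to stop the
diffusion. Then $\tau=t$, and (\ref{main.isom}) and (\ref{main.inv}) become the
formulas of that theorem, written in the variable $p=Y/t$.

Since $Bf(x,p)=\langle f,\chi_{x,p}\rangle$ for an analytically continued heat
kernel $\chi_{x,p}\in L^2(M)$, formula (\ref{main.isom}) is a resolution of the
identity by coherent states, one for each point of phase space. Section
\ref{local.sec} shows that $p$ does behave as the momentum, with Gaussian
localization at all frequencies.

\subsection{The singularities as a positive boundary term}

The domain $D$ can be removed from the isometry formula. Let $dv$ be the
volume measure of $X^c$, and let $\kappa_s$ be the kernel of $e^{sL}$ based at
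the origin. The exact dual of the right-hand side of (\ref{compact.isom}) is
\[
I_t(f)=\int_M\int_{\cC}|F_t(\exp_x iY)|^2\,\kappa_t(Y)\,dv(Y)\,dx .
\]
Here $\kappa_t$ is the true heat kernel of the compact dual, rather than the
unwrapped kernel of \cite{HM1,HM2}. For a $\Gamma$-invariant function $F$ on
$\Xi$, write
\[
\cO_F(Y)=\int_{\Gamma\backslash G}|F(ge^{iY}x_0)|^2\,dg ,
\]
where $x_0$ is the base point of $X$. We regard $\cO_F$ as a function on
$X^c\setminus Z$.

\begin{theorem}\label{crown.thm}
Let $f\in L^2(M)$. For each $s>0$, the function $\cO_{F_s}$ is integrable on
$X^c$ and the distribution $-L\cO_{F_s}$ is a measure. The restriction
$\beta_s$ of this measure to the cut locus $Z$ is non-negative. For
$0<t<\infty$,
\begin{equation}\label{crown.isom}
\|f\|^2=I_t(f)+\int_0^t\int_Z\kappa_s\,d\beta_s\,ds .
\end{equation}
In particular $I_t(f)\le\|f\|^2$, and equality holds only if $f$ is constant.
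\end{theorem}

In \cite{HM2} the singularities of the orbital integrals have to cancel, and
this is what restricts that paper to complex groups. In (\ref{crown.isom})
nothing cancels. For every $G$ the singularities have a sign, and they account
exactly for the norm that is missing from $I_t(f)$.

Take, for example, a quotient of hyperbolic 3-space, so that $X^c=S^3$ and $Z$
is the antipode. With $\theta=2|Y|$, the formula reads
\begin{align}
\|f\|^2={}&4\pi\int_0^\pi\cO_{F_t}(\theta)\,\kappa_t(\theta)\sin^2\theta\,d\theta
\notag\\
&+4\pi\int_0^t\kappa_s(\pi)\,
\lim_{\theta\uparrow\pi}\big[\sin\theta\;\cO_{F_s}(\theta)\big]\,ds .
\label{h3}
\end{align}

Stopping also restores positivity outside the class of symmetric spaces. On the
Heisenberg group, the weights found by Kr\"otz, Thangavelu and Xu \cite{KTX}
change sign. In Section \ref{lie.sec} we prove an isometry formula with a
positive measure for every connected Lie group.

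\subsection{The results of Golse, Leichtnam, and Stenzel}

Boundary terms involving earlier times occur in the \emph{inversion} formulas
of Golse, Leichtnam and Stenzel \cite{GLS}, who built on a formula of Lebeau.
Stenzel \cite{St2} carried such formulas over to noncompact symmetric spaces.
The idea of using the heat equation in a bounded part of each fiber is theirs,
and (\ref{main.inv}) is a variant of their formulas. Our other main tool is
Faraut's Gutzmer formula \cite{Fa1,Fa2}, which we use as he did in his proof of
Stenzel's theorem \cite{Fa3}.

To our knowledge, the positive isometry formulas (\ref{main.isom}) and
(\ref{crown.isom}), the surjectivity theorem, and the results of Sections
\ref{local.sec} and \ref{lie.sec} are new. The transform $B$ does use the heat
flow at more than one time. Proposition \ref{nogo.prop} shows that this cannot
be avoided.

\section{Preliminaries}

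Let $G$ be a connected semisimple Lie group, contained in a simply connected
complexification $G_\CC$, with maximal compact subgroup $K$. Give $X=G/K$ an
invariant metric. Let $U\subset G_\CC$ be the connected subgroup with Lie
algebra $\mathfrak k+i\fp$. Then $X^c=U/K$ is simply connected and carries the
dual metric.

The group $\Gamma\subset G$ is discrete, and its image in the isometry group of
$X$ is torsion-free. We normalize the invariant measure on $\Gamma\backslash G$
so that it projects to the Riemannian measure on $M$. Then $L^2(M)$ is the
space of $K$-fixed vectors in $L^2(\Gamma\backslash G)$.

Let $\fa\subset\fp$ be maximal abelian, identified with its dual. Let $W$ be
the Weyl group, $\fa^+$ a closed chamber, and $\rho$ half the sum of the
positive roots with multiplicities. For $Y\in\fp$, let $Y^+$ be the point of
$\fa^+$ conjugate to $Y$ under $K$.

The map $(g,Y)\mapsto ge^{iY}x_0$ identifies $G\times_K\cC$ with the crown
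$\Xi\subset G_\CC/K_\CC$. The Iwasawa projection $\log a:X\to\fa$, defined by
$x\in Na(x)x_0$, extends holomorphically to $\Xi$. Write
\[
\log a(ke^{iY}x_0)=R(k,Y)+iH(k,Y),\qquad k\in K,\ Y\in\cC .
\]
The complex convexity theorem \cite{GK} says that $H(k,Y)$ lies in the convex
hull of $W\cdot Y^+$. These facts are collected in \cite[Sect.~2]{KOS}.

In a simply connected compact symmetric space, the cut locus is the first
conjugate locus \cite{Cr}. Hence $Y\mapsto e^{2iY}K$ is a diffeomorphism of
$\cC$ onto $X^c\setminus Z$. The set $Z$ is covered by finitely many smooth
images of compact manifolds with corners, of dimension at most $\dim X-2$
\cite[Ch.~VII]{He1}. It therefore has capacity zero, and Brownian motion
starting outside $Z$ almost surely never meets it.

For $\xi\in\fa_\CC$, the spherical function
$\phi_\xi(g)=\int_Ka(kgx_0)^{\rho-i\xi}dk$ satisfies
\[
\Delta\phi_\xi=-\lambda(\xi)\phi_\xi,\qquad
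\lambda(\xi)=\langle\xi,\xi\rangle+|\rho|^2 .
\]
We have
$\phi_\xi(g_1^{-1}g_2)=\int_Ka(kg_2x_0)^{\rho-i\xi}a(kg_1x_0)^{\rho+i\xi}dk$
\cite[Ch.~IV]{He2}. Continuing this identity to $g_2=g_1^{-1}=e^{iY}$ shows that
\begin{equation}\label{psi.def}
\psi_\xi(Y):=\phi_\xi(e^{2iY})
=\int_Ke^{2\langle\rho,R(k,Y)\rangle+2\langle\xi,H(k,Y)\rangle}\,dk
\end{equation}
is a real-analytic, Ad-$K$-invariant function on $\cC$. The Casimir operator on
$G_\CC/K_\CC$ restricts to $\Delta$ on $X$ and to $-L$ on $X^c$. Hence
\begin{equation}\label{psi.eq}
L\psi_\xi=\lambda(\xi)\psi_\xi,\qquad \psi_\xi(0)=1,
\end{equation}
first near $0$ and then, by analyticity, on all of $\cC$.

Put $\zeta=(\operatorname{Re}\xi)^+$. By (\ref{psi.def}) and convexity,
\begin{equation}\label{upper}
|\psi_\xi(Y)|\le e^{2\langle\zeta,Y^+\rangle}\,\psi_0(Y),\qquad Y\in\cC .
\end{equation}
For $\eta\in\fa^+$ the integrand in (\ref{psi.def}) is positive, and
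$H(e,Y^+)=Y^+$. Keeping only the $k$ within distance $(1+|\eta|)^{-1}$ of the
identity, we get
\begin{equation}\label{lower}
\psi_\eta(Y)\ge c_D\,(1+|\eta|)^{-\dim K}e^{2\langle\eta,Y^+\rangle},
\qquad Y\in\overline D .
\end{equation}

Let $\cP\subset\fa_\CC/W$ be the set of parameters for which $\phi_\xi$ is
positive definite. It contains $\fa/W$. For $\xi\in\cP$ the number
$\lambda(\xi)$ is real, and $|\operatorname{Im}\xi|\le|\rho|$ because
$\phi_\xi$ is bounded \cite[Ch.~IV]{He2}. Thus
\begin{equation}\label{lambda}
\lambda(\xi)\ge|\operatorname{Re}\xi|^2,\qquad \xi\in\cP .
\end{equation}
By the Bochner--Godement theorem, each $f\in L^2(M)$ has a \emph{spectral
measure} $m_f$ on $\cP$, of total mass $\|f\|^2$, such that
\[
\int_{\Gamma\backslash G}f(hg)\overline{f(h)}\,dh=\int_\cP\phi_\xi(g)\,dm_f(\xi).
\]
We need the Gutzmer formula in the following form, which is proved in Appendix
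\ref{gutzmer.app}.

\begin{proposition}\label{gutzmer.prop}
For $\xi\in\cP$ we have $\psi_\xi\ge0$ on $\cC$. For $f\in L^2(M)$ and $s>0$,
the function $F_s$ extends to a $\Gamma$-invariant holomorphic function on
$\Xi$, and for $Y\in\cC$,
\begin{equation}\label{gutzmer}
\cO_{F_s}(Y)=\int_\cP e^{-s\lambda(\xi)}\psi_\xi(Y)\,dm_f(\xi).
\end{equation}
The fiber average $gK\mapsto\int_KF_s(gke^{iY}x_0)\,dk$ is obtained from $f$ by
the spectral multiplier $e^{-s\lambda(\xi)/2}\psi_\xi(Y/2)$.
\end{proposition}

\section{Isometry and inversion}\label{isom.sec}

Let $\omega=\omega_{D,t}$ be the law of the pair $(\tau,b_\tau)$. It lives on
\[
\Sigma=\big(\{t\}\times D\big)\cup\big((0,t]\times\partial D\big),
\]
where the time $t$ itself is omitted if $t=\infty$. Let $k_s$ be the Dirichlet
heat kernel of $e^{sL}$ in $D$, based at $0$. Then
\[
d\omega=k_t(Y)\,dv(Y)\ \text{ on the top},\qquad
d\omega=-\partial_nk_s(Y)\,dS(Y)\,ds\ \text{ on the side}.
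\]
The outward normal $n$ and the area $dS$ refer to the metric of $X^c$. Both
densities are continuous, and they are positive by the strong maximum principle
and Hopf's lemma.

The map $(s,Y)\mapsto Y/s$ takes the top diffeomorphically onto $t^{-1}D$, and
the open side onto the exterior of $t^{-1}\overline D$. Its inverse is
$p\mapsto(\sigma(p),\sigma(p)p)$, and it carries $\omega$ to $\mu$. In
particular $\mu$ has a positive density, as claimed.

\begin{lemma}\label{mean.lem}
If $\lambda(\xi)\ge0$, then
$\int_\Sigma e^{-s\lambda(\xi)}\psi_\xi(Y)\,d\omega(s,Y)=1$.
\end{lemma}

\begin{proof}
The function $u(s,Y)=e^{-s\lambda(\xi)}\psi_\xi(Y)$ is smooth and bounded on
$[0,\infty)\times\overline D$. By (\ref{psi.eq}), it satisfies
$(\partial_s+L)u=0$. So $u(s\wedge\tau,b_{s\wedge\tau})$ is a bounded
martingale, by It\^o's formula. Since $\tau<\infty$ almost surely, the
expectation of $u(\tau,b_\tau)$ is $u(0,0)=1$.
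\end{proof}

\begin{proof}[Proof of the isometry formula]
Both $\mu$ and $\sigma$ are Ad-$K$-invariant, so the right-hand side of
(\ref{main.isom}) equals
\[
\int_\fp\int_{\Gamma\backslash G}
\big|F_{\sigma(p)}(ge^{i\sigma(p)p}x_0)\big|^2dg\,d\mu(p)
=\int_\Sigma\cO_{F_s}(Y)\,d\omega(s,Y).
\]
Insert (\ref{gutzmer}). Every factor is non-negative, so we may integrate over
$\Sigma$ first. By Lemma \ref{mean.lem}, the result is $m_f(\cP)=\|f\|^2$.
\end{proof}

Written out in terms of the Dirichlet heat kernel, the formula says
\begin{equation}\label{explicit}
\|f\|^2=\int_D\cO_{F_t}\,k_t\,dv
+\int_0^t\int_{\partial D}\cO_{F_s}\,(-\partial_nk_s)\,dS\,ds .
\end{equation}

\begin{proof}[Proof of the inversion formula]
Put $\mu'=\mu_{D/2,t/2}$. The time function for the pair $(D/2,t/2)$ is
$\sigma'=\sigma/2$. On $|p|\le N$ the function $\sigma$ is bounded below. So by
(\ref{gutzmer}), (\ref{upper}) and (\ref{lambda}), the truncated integral in
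(\ref{main.inv}) converges absolutely for almost every $x$. By Proposition
\ref{gutzmer.prop}, it is obtained from $f$ by the multiplier
\[
q_N(\xi)=\int_{|p|\le N}e^{-\sigma'(p)\lambda(\xi)}
\psi_\xi(\sigma'(p)p)\,d\mu'(p).
\]
The integrand is non-negative, and $q_N$ increases to $1$ by Lemma
\ref{mean.lem}. Hence $\int|q_N-1|^2dm_f\to0$.
\end{proof}

We end this section by showing that a single time cannot suffice. For complex
$G$ this is proved in \cite[Sect.~4]{KOS}, and the general case is anticipated
there and in \cite[Sect.~3]{HM2}.

\begin{proposition}\label{nogo.prop}
Let $M=X$ and $0<t<\infty$. There is no positive measure $\alpha$ on $\cC$ such
that $\|f\|^2=\int_\cC\cO_{F_t}\,d\alpha$ for all $f\in L^2(X)$.
\end{proposition}

\begin{proof}
By (\ref{gutzmer}) and the Plancherel theorem, such a measure would satisfy
$\int\psi_\xi\,d\alpha=e^{t\lambda(\xi)}$ for almost every $\xi\in\fa$. The
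function $H$ in (\ref{psi.def}) is bounded on $K\times\cC$. So
$\psi_\xi\le e^{c|\xi-\eta|}\psi_\eta$ on $\cC$ for all $\xi,\eta\in\fa$.
Fixing $\eta$, we find that $e^{t\lambda(\xi)}$ grows at most exponentially in
$|\xi|$, which is false.
\end{proof}

\section{Surjectivity theorem}

The hypothesis (\ref{finite}) controls $F(s,\cdot)$, for $s<t$, only on the
boundary of a tube. When $M$ is noncompact, the ordinary maximum principle does
not pass this control to the interior without a growth assumption. We use
compact holomorphic discs instead. The reduction to $SL_2$ below is familiar
from the study of invariant domains in the crown; see, for instance, \cite{GI}.

\begin{lemma}\label{disc.lem}
Let $F$ be $\Gamma$-invariant and holomorphic near
$\{ge^{iY}x_0:g\in G,\ Y\in\overline D\}$. Then $\cO_F(0)\le\cO_F(Y)$ for all
$Y\in\overline D$, where both sides take values in $[0,\infty]$.
\end{lemma}

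\begin{proof}
We may take $Y\in\fa$. Let $\alpha$ be a root and $H_\alpha$ its coroot, and
write $Y=Y_0+rH_\alpha$ with $\alpha(Y_0)=0$. Then $|r|<\pi/4$. We claim that
\begin{equation}\label{wall}
\cO_F(Y_0)\le\cO_F(Y).
\end{equation}

A root vector for $\alpha$ and its image under the Cartan involution generate a
copy of $\mathfrak{sl}_2(\RR)$ that contains $H_\alpha$ and commutes with $Y_0$.
Let $\iota:SL_2(\CC)\to G_\CC$ be the corresponding homomorphism. The map
$h\mapsto e^{iY_0}\iota(h)x_0$ is holomorphic and $SL_2(\RR)$-equivariant, and
it descends to $SL_2(\CC)/SO(2,\CC)$.

Identify this quotient with the set of pairs of distinct points of the Riemann
sphere, with base point $(i,-i)$. Its crown is the product of the upper and
lower half-planes. The $SL_2(\RR)$-orbit of a point $(z,w)$ of the crown is
determined by the hyperbolic distance from $z$ to $\bar w$. The element
$e^{ir'H_\alpha}$ takes the base point to $(ie^{2ir'},-ie^{2ir'})$. For this
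pair the distance is an increasing function $d(|r'|)$.

Now consider the disc of pairs $(z,-i)$ with $z$ within distance $d(|r|)$ of
$i$. Its center maps to $e^{iY_0}x_0$. Each of its points maps into the
$G$-orbit of $e^{i(Y_0+r'H_\alpha)}x_0$ for some $|r'|\le|r|$. The vector
$Y_0+r'H_\alpha$ lies between $Y$ and its reflection, so it belongs to
$\overline D$. The boundary of the disc is an $SO(2)$-orbit, and its image
passes through $he^{iY}x_0$ for some $h\in G$. Since $|F|^2$ is subharmonic on
each $G$-translate of the disc,
\[
|F(ge^{iY_0}x_0)|^2\le\int_{SO(2)}|F(g\,\iota(k)\,he^{iY}x_0)|^2\,dk .
\]
Integrating over $\Gamma\backslash G$ gives (\ref{wall}).

The roots span $\fa$. So there is a $q<1$ such that, for every $Y$, some root
gives $|Y_0|\le q|Y|$. Iterating (\ref{wall}), we obtain $Y_j\to0$ with
$\cO_F(Y_j)\le\cO_F(Y)$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of the surjectivity theorem]
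Write $F(s)$ for $F(s,\cdot)$. The integral in (\ref{finite}) is
$\int_\Sigma\cO_{F(s)}(Y)\,d\omega$. By Lemma \ref{disc.lem},
\[
\int_0^t\|F(s)\|_{L^2(M)}^2
\Big(\int_{\partial D}-\partial_nk_s\,dS\Big)ds<\infty .
\]
The factor in parentheses is positive and continuous. Hence $F|_M$ is locally
square-integrable on $(0,t)$ with values in $L^2(M)$.

Let $F^\varepsilon$ be a mollification of $F|_M$ in time. It is a smooth
$L^2(M)$-valued function with
$\Delta F^\varepsilon=2\partial_sF^\varepsilon\in L^2(M)$. Since $M$ is
complete, $F^\varepsilon(s)$ lies in the domain of the self-adjoint Laplacian.
Therefore $F^\varepsilon(s)=e^{(s-s')\Delta/2}F^\varepsilon(s')$ for $s'<s$.

As $\varepsilon\to0$, we have $F^\varepsilon(s)\to F(s)$ pointwise for every
$s$, and in $L^2(M)$ for almost every $s$. It follows that
\begin{equation}\label{semigroup}
F(s)=e^{(s-s')\Delta/2}F(s')
\end{equation}
for almost every $s'$ and all larger $s\le t$. By the semigroup law it then
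holds for every $s'$.

By (\ref{semigroup}), the measure $m=e^{s\lambda}m_{F(s)}$ on $\cP$ does not
depend on $s$. We do not yet know that it is finite. Apply Proposition
\ref{gutzmer.prop} to $F(s/2)$ and use the uniqueness of analytic continuation.
This gives
\[
\cO_{F(s)}(Y)=\int_\cP e^{-s\lambda(\xi)}\psi_\xi(Y)\,dm(\xi),
\qquad Y\in\overline D .
\]
By Tonelli's theorem and Lemma \ref{mean.lem}, the integral in (\ref{finite})
equals $m(\cP)$. So $m$ is finite, and $\|F(s)\|^2\le m(\cP)$ for all $s$.

Let $f$ be a weak limit of $F(s')$ along a sequence $s'\to0$. Passing to the
limit in (\ref{semigroup}) gives $F(s)=e^{s\Delta/2}f$. The function $f$ is
unique because the heat operator is injective.
\end{proof}

\section{Isometry on the whole crown}

Lemma \ref{mean.lem} fails if the diffusion is not stopped, even though the
diffusion never reaches $Z$. The next lemma identifies the loss.

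\begin{lemma}\label{riesz.lem}
Let $\xi\in\cP$ and $\lambda=\lambda(\xi)$. Then $\psi_\xi$ is integrable on
$X^c$, and
\[
\beta^\xi:=(\lambda-L)\psi_\xi
\]
is a non-negative measure supported on $Z$, of total mass
$\lambda\int\psi_\xi\,dv$. For all $t>0$,
\begin{equation}\label{riesz}
1=e^{-t\lambda}\int_{X^c}\psi_\xi\,\kappa_t\,dv
+\int_0^te^{-s\lambda}\int_Z\kappa_s\,d\beta^\xi\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Start the diffusion at any point of $\cC$. It never meets $Z$, so by
(\ref{psi.eq}) the process $e^{-s\lambda}\psi_\xi(b_s)$ is a local martingale.
Being non-negative, it is a supermartingale. Thus
\begin{equation}\label{super}
e^{-s\lambda}e^{sL}\psi_\xi\le\psi_\xi\quad\text{on }\cC .
\end{equation}
Evaluate this at $0$. Since $\kappa_s$ has a positive minimum on $X^c$, we get
\begin{equation}\label{l1}
\|\psi_\xi\|_{L^1(X^c)}\le C_se^{s\lambda}\quad\text{for every }s>0,
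\end{equation}
with $C_s$ independent of $\xi$.

The functions $(\psi_\xi-e^{-s\lambda}e^{sL}\psi_\xi)/s$ are non-negative by
(\ref{super}). As $s\to0$ they converge to $(\lambda-L)\psi_\xi$ as
distributions on $X^c$. So $\beta^\xi$ is a non-negative measure. It vanishes on
$\cC$ by (\ref{psi.eq}), and pairing it with the constant $1$ gives its mass.

Finally, $\partial_s\kappa_s=L\kappa_s$ gives
\[
\frac d{ds}\Big(e^{-s\lambda}\int\psi_\xi\,\kappa_s\,dv\Big)
=-e^{-s\lambda}\int\kappa_s\,d\beta^\xi .
\]
The expression in parentheses tends to $1$ as $s\to0$, because $\psi_\xi$ is
integrable and is continuous at $0$. Integrating from $0$ to $t$ proves
(\ref{riesz}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crown.thm}]
Apply (\ref{l1}) with $s/2$ in place of $s$. This shows that
$e^{-s\lambda}(1+\lambda)\|\psi_\xi\|_{L^1}$ is bounded on $\cP$. By
(\ref{gutzmer}), the function $\cO_{F_s}$ is therefore integrable, and
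\[
-L\cO_{F_s}=\int_\cP e^{-s\lambda}\beta^\xi\,dm_f
-\int_\cP\lambda e^{-s\lambda}\psi_\xi\,dm_f .
\]
The first term is a finite non-negative measure on $Z$. The second is an
integrable function, and $Z$ has volume zero. Hence
$\beta_s=\int e^{-s\lambda}\beta^\xi dm_f$. Integrating (\ref{riesz}) against
$m_f$ gives (\ref{crown.isom}).

If the last term of (\ref{crown.isom}) vanishes, then $\beta^\xi=0$ for
$m_f$-almost every $\xi$. The formula for the mass then gives $\lambda(\xi)=0$.
So $\Delta f=0$, and an $L^2$ harmonic function on a complete manifold is
constant.
\end{proof}

Formula (\ref{crown.isom}) is the term-by-term limit of (\ref{explicit}). The
sets
\[
D_j=\{Y\in\fp:\operatorname{tr}\big((2\ad Y/\pi)^{2j}\big)<1\}
\]
are admissible and increase to $\cC$. Their Dirichlet heat kernels increase to
$\kappa_t$, because the diffusion avoids $Z$. So the first term of
(\ref{explicit}) increases to $I_t(f)$, and the second decreases to the last
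term of (\ref{crown.isom}).

For hyperbolic 3-space we have $\psi_\xi=\sinh(\xi\theta)/(\xi\sin\theta)$. This
has a Newtonian singularity at the antipode, so $\beta^\xi$ is a point mass of
size $4\pi\sinh(\pi\xi)/\xi$. Formula (\ref{h3}) follows.

\section{Localization in momentum}\label{local.sec}

Let $S\subset\fa^+$ be closed. We say that $f$ has \emph{frequencies in $S$} if
$(\operatorname{Re}\xi)^+\in S$ for $m_f$-almost every $\xi$. Put
$n=\dim K+\dim\fa+1$.

\begin{theorem}\label{local.thm}
Let $0<t\le1$. If $f\in L^2(M)$ has frequencies in $S$, then
\[
\int_M\int_{T_xM}|Bf(x,p)|^2\,
\frac{e^{\sigma(p)\dist(p^+,S)^2}}{(1+|p|)^n}\,d\mu(p)\,dx\le C\|f\|^2 .
\]
The constant $C$ depends only on $X$ and $D$.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma(p)\le1$. Let $\eta\in\fa^+$ satisfy $|\eta-p^+|\le1$. By
(\ref{lower}),
\[
e^{-\sigma\lambda(\eta)}\psi_\eta(\sigma p)
\ge c\,(1+|p|)^{-\dim K}e^{\sigma|p|^2}.
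\]
The set of such $\eta$ has volume bounded below, independently of $p$.
Integrate the identity of Lemma \ref{mean.lem} over $\eta\in\fa^+$ against the
finite measure $(1+|\eta|)^{-\dim\fa-1}d\eta$. We obtain
\begin{equation}\label{mu.tail}
\int_\fp e^{\sigma(p)|p|^2}(1+|p|)^{-n}\,d\mu(p)\le C .
\end{equation}

Now let $\xi\in\cP$ and $\zeta=(\operatorname{Re}\xi)^+$. By (\ref{upper}) and
(\ref{lambda}),
\[
e^{-\sigma\lambda(\xi)}\psi_\xi(\sigma p)
\le Ce^{\sigma|p|^2-\sigma|p^+-\zeta|^2}.
\]
So (\ref{gutzmer}) gives
$\cO_{F_\sigma}(\sigma p)\le Ce^{\sigma|p|^2-\sigma\dist(p^+,S)^2}\|f\|^2$.
Combine this with (\ref{mu.tail}).
\end{proof}

In the semiclassical limit, it follows that $I_t(f)$ measures exactly the part
of $f$ whose momentum lies in the crown.

\begin{corollary}
Let $S_0\subset\fa^+$ be compact and let $t=h\le1$. Suppose that $\|f\|=1$ and
that $f$ has frequencies in $h^{-1}S_0$. The following hold as $h\to0$,
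uniformly in $f$ and $\Gamma$, for some $c>0$.
\begin{enumerate}
\item For each fixed $\varepsilon>0$, the mass of $|Bf|^2d\mu\,dx$ on the set
where $\dist(hp^+,S_0)\ge\varepsilon$ is $O(e^{-c/h})$.
\item If $S_0\subset\cC$, then $I_h(f)=1-O(e^{-c/h})$.
\item If $S_0\cap\overline\cC=\emptyset$, then $I_h(f)=O(e^{-c/h})$.
\end{enumerate}
\end{corollary}

\begin{proof}
On the set in (1), the exponent in Theorem \ref{local.thm} is at least
$c(1+|hp|)/h$. This proves (1).

For (2), choose an admissible $D$ containing $S_0$. The second term of
(\ref{explicit}) is the mass of the set $hp\notin D$, which is exponentially
small by (1). The first term is at most $I_h(f)$, and $I_h(f)\le1$.

For (3), use the Gaussian bound
$\kappa_h(Y)\le C_\delta h^{-d/2}e^{-(1-\delta)|Y|^2/h}$, where $d=\dim X$ and
$\delta>0$. With (\ref{upper}) and (\ref{lambda}), it gives
\[
e^{-h\lambda(\xi)}\psi_\xi(Y)\kappa_h(Y)
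\le C_\delta h^{-d/2}e^{(\delta|Y|^2-|Y^+-h\zeta|^2)/h}\,\psi_0(Y).
\]
Here $|Y|$ is bounded, $|Y^+-h\zeta|$ is bounded below, and $\psi_0$ is
integrable by Lemma \ref{riesz.lem}. Take $\delta$ small and integrate.
\end{proof}

\section{Isometry for general Lie groups}\label{lie.sec}

In this section $G$ is any connected Lie group, and $X_1,\dots,X_d$ is a basis
of $\mathfrak g$, taken to be orthonormal. For a unitary representation $\pi$,
let $A\ge0$ be the closure of $-\sum\pi(X_j)^2$. Nelson \cite{Ne} proved that
$e^{-sA/2}v$ is an analytic vector. The next theorem turns this into an exact
identity, with a measure that does not depend on $\pi$.

\begin{theorem}\label{lie.thm}
Let $D\subset\mathfrak g$ be a sufficiently small ball about $0$, and let
$0<t\le\infty$. Define $\Sigma$ as in Section \ref{isom.sec}. There is a
probability measure $\omega$ on $\Sigma$, with positive density, such that
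\begin{equation}\label{lie.isom}
\|v\|^2=\int_\Sigma\big\|e^{i\pi(Y)}e^{-sA/2}v\big\|^2\,d\omega(s,Y)
\end{equation}
for every unitary representation $\pi$ and every vector $v$.
\end{theorem}

Take for $\pi$ the right regular representation on $L^2(\Gamma\backslash G)$,
formed with right Haar measure. The integrand is then
$\int|F_s(ge^{iY})|^2dg$, and (\ref{lie.isom}) is the analog of
(\ref{main.isom}).

\begin{proof}
We first recall why the integrand is defined on a fixed ball; compare
\cite{Go}. Let $w$ be in the domain of $e^{\sqrt A}$. The function
$\pi(g)e^{r\sqrt A}w$ on $G\times(-1,1)$ is bounded by $\|e^{\sqrt A}w\|$. It is
annihilated by $\partial_r^2+\sum X_j^2$, which is elliptic with analytic
coefficients. Apply the interior analytic estimates for this operator to the
scalar components. They give $r_0$ and $C$, independent of $\pi$, such that
$V\mapsto\pi(\exp V)w$ extends to a holomorphic function $\mathbf w(V)$ on the
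ball $|V|<r_0$ in $\mathfrak g_\CC$, with
$\|\mathbf w(V)\|\le C\|e^{\sqrt A}w\|$. In particular
$e^{i\pi(Y)}e^{-sA/2}$ is a bounded operator for $|Y|<r_0$ and $s>0$.

Suppose that $v$ lies in a bounded spectral subspace of $A$. Put
$w_s=e^{-sA/2}v$ and $h_s(g)=\langle\pi(g)w_s,w_s\rangle$. Then
\[
\partial_sh_s=\frac12\sum_j\big((X_j^l)^2+(X_j^r)^2\big)h_s ,
\]
where $X_j^l$ and $X_j^r$ are the left- and right-invariant vector fields.

Use the exponential coordinate $V$, and put $a=\frac12\ad V$. The two vector
fields are $(a\coth a)X_j\pm aX_j$. The cross terms cancel, leaving
\begin{equation}\label{lr}
\partial_sh_s=\sum_j\Big[\big((a\coth a)X_j\big)^2+(aX_j)^2\Big]h_s .
\end{equation}
The identity
$h_s(\exp2V)=\langle\mathbf w_s(V),\mathbf w_s(-\overline V)\rangle$ continues
$h_s$ holomorphically. It shows that
\[
u(s,Y):=\|e^{i\pi(Y)}w_s\|^2=h_s(\exp2iY).
\]
Substituting $V=2iY$ in (\ref{lr}) gives $(\partial_s+\mathcal L)u=0$, where
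\[
\mathcal L=\frac14\sum_j\Big[\big((b\cot b)X_j\big)^2-(bX_j)^2\Big],
\qquad b=\ad Y .
\]

The operator $\mathcal L$ has real analytic coefficients, all of them real, and
no term of order zero. At $Y=0$ its principal part is one quarter of the
Euclidean Laplacian. Choose $D$ so small that $\mathcal L$ is elliptic on
$\overline D$ and $|Y|<r_0$ there. Run the diffusion with generator
$\mathcal L$ from $0$, stop it as before, and let $\omega$ be the law of the
stopping time and position. The function $u$ is smooth and bounded on
$[0,\infty)\times\overline D$. So the proof of Lemma \ref{mean.lem} gives
(\ref{lie.isom}) for this $v$.

For general $v$, choose $v_k\to v$ in bounded spectral subspaces. The functions
$e^{i\pi(Y)}e^{-sA/2}v_k$ form a Cauchy sequence in $L^2(\omega)$, by the case
already proved. They also converge at every point of $\Sigma$ to
$e^{i\pi(Y)}e^{-sA/2}v$. This proves (\ref{lie.isom}).
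\end{proof}

For the Heisenberg group, with $[X_1,X_2]=X_3$, we find
\[
\mathcal L=\tfrac14\big(\partial_1^2+\partial_2^2
+(1-y_1^2-y_2^2)\,\partial_3^2\big).
\]
An operator of this form also governs the oscillating weights of \cite{KTX}. It
is elliptic only where $y_1^2+y_2^2<1$, and our diffusion is stopped before it
leaves that region.

\section{Comparison with the results of Hall and Mitchell}

We return to symmetric spaces and suppose that $G$ is complex. Put
\[
J(Y)=\prod_{\alpha>0}\frac{\sin2\alpha(Y^+)}{2\alpha(Y^+)} .
\]
For small $R$, Hall and Mitchell \cite{HM2} consider
\begin{equation}\label{hm}
\int_{|Y|<R}\cO_{F_t}(Y)\,e^{t|\rho|^2}J(Y)\,
\frac{e^{-|Y|^2/t}}{(\pi t)^{d/2}}\,dY .
\end{equation}
They prove that the analytic continuation of (\ref{hm}) in $R$ tends to
$\|f\|^2$.

Their argument rests on an intertwining formula, special to complex groups. For
Ad-$K$-invariant $w$ it reads
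\[
J\,Lw=\big(\tfrac14\Delta_\fp+|\rho|^2\big)(Jw).
\]
So an invariant function $w(s,Y)$ satisfies $(\partial_s+L)w=0$ exactly when
$e^{s|\rho|^2}Jw$ is annihilated by $\partial_s+\frac14\Delta_\fp$. Let
$\omega^{\mathrm{Euc}}$ be the analog of $\omega$ for the Euclidean diffusion
with generator $\frac14\Delta_\fp$. Comparing the values at $(0,0)$ of solutions
with given data on $\Sigma$, we obtain
\[
d\omega=e^{s|\rho|^2}J(Y)\,d\omega^{\mathrm{Euc}} .
\]

The Gaussian in (\ref{hm}) is the law of the same Euclidean diffusion at time
$t$, without stopping. Thus the two isometry formulas have the same integrand,
$e^{s|\rho|^2}J\,\cO_{F_s}$, and differ in their treatment of the paths that
leave $D$. Formula (\ref{hm}) follows those paths until time $t$. This requires
the integrand to extend past the crown, which is the cancellation of
singularities. Formula (\ref{main.isom}) records the integrand at the moment of
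exit. It never leaves the crown, and so it holds for every $G$.

\appendix

\section{The Gutzmer formula for quotients}\label{gutzmer.app}

We prove Proposition \ref{gutzmer.prop}. For trivial $\Gamma$, formula
(\ref{gutzmer}) is due to Faraut \cite{Fa1,Fa2}. The general case follows from
the extension theorem of Kr\"otz and Stanton by a direct integral argument.

For $\xi\in\cP$, let $(\pi_\xi,\mathcal H_\xi)$ be the irreducible unitary
representation with a $K$-fixed unit vector $v_\xi$ such that
$\phi_\xi(g)=\langle\pi_\xi(g)v_\xi,v_\xi\rangle$. The orbit map
$gx_0\mapsto\pi_\xi(g)v_\xi$ extends to a $G$-equivariant holomorphic map
$z\mapsto v_\xi(z)$ from $\Xi$ to $\mathcal H_\xi$ \cite{KS1,KS2}. For small
$V\in\fp_\CC$,
\[
\phi_\xi(e^{2V})=\langle v_\xi(e^Vx_0),v_\xi(e^{-\overline V}x_0)\rangle,
\]
since both sides are holomorphic and they agree on $\fp$. Put $V=iY$ and use
analyticity in $Y$. We obtain the first of the identities
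\begin{equation}\label{norm}
\|v_\xi(e^{iY}x_0)\|^2=\psi_\xi(Y),\qquad
\langle v_\xi(e^{iY}x_0),v_\xi\rangle=\psi_\xi(Y/2),\qquad Y\in\cC .
\end{equation}
The second follows in the same way from the definition of $\phi_\xi$. In
particular $\psi_\xi\ge0$.

Let $\pi$ be the right regular representation on $L^2(\Gamma\backslash G)$. The
closed $G$-span of $f$ is isomorphic to $\int^\oplus\mathcal H_\xi\,dm_f(\xi)$,
with $f$ corresponding to the field $(v_\xi)$. The Laplacian acts on $K$-fixed
vectors by $-\lambda(\xi)$. For $s>0$, define
\[
\mathbf F_s(z)=\big(e^{-s\lambda(\xi)/2}v_\xi(z)\big)_{\xi\in\cP}.
\]
By (\ref{norm}), (\ref{upper}) and (\ref{lambda}), we have
$\|v_\xi(z)\|\le Ce^{C\sqrt{\lambda(\xi)}}$ locally uniformly in $z$. So
$\mathbf F_s$ is a holomorphic map from $\Xi$ to $L^2(\Gamma\backslash G)$, and
$\mathbf F_s(gz)=\pi(g)\mathbf F_s(z)$.

By this equivariance each $\mathbf F_s(z)$ is a smooth vector, and its
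derivatives along $\mathfrak g$ depend holomorphically on $z$. The local Sobolev
inequality therefore allows us to evaluate at the identity coset. The function
$F_s(z)=\mathbf F_s(z)(e)$ is holomorphic and satisfies
\[
F_s(gz)=\mathbf F_s(z)(g).
\]
Hence it is $\Gamma$-invariant, and its restriction to $X$ is $e^{s\Delta/2}f$.

It follows that $\cO_{F_s}(Y)=\|\mathbf F_s(e^{iY}x_0)\|^2$, and the first
identity in (\ref{norm}) gives (\ref{gutzmer}). The fiber average is the
projection of $\mathbf F_s(e^{iY}x_0)$ onto the $K$-fixed vectors. In
$\mathcal H_\xi$ these are the multiples of $v_\xi$, so the second identity in
(\ref{norm}) gives the stated multiplier. \qed

\begin{thebibliography}{99}

\bibitem{AG} D. N. Akhiezer and S. G. Gindikin, On Stein extensions of real
symmetric spaces, \emph{Math. Ann.} 286 (1990).

\bibitem{Ba} V. Bargmann, On a Hilbert space of analytic functions and an
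associated integral transform, \emph{Comm. Pure Appl. Math.} 14 (1961).

\bibitem{Cr} R. Crittenden, Minimum and conjugate points in symmetric spaces,
\emph{Canad. J. Math.} 14 (1962).

\bibitem{Fa1} J. Faraut, Formule de Gutzmer pour la complexification d'un
espace riemannien sym\'etrique, \emph{Rend. Lincei Mat. Appl.} 13 (2002).

\bibitem{Fa2} J. Faraut, Analysis on the crown of a Riemannian symmetric space,
\emph{Amer. Math. Soc. Transl. Ser. 2} 210 (2003).

\bibitem{Fa3} J. Faraut, Espaces hilbertiens invariants de fonctions
holomorphes, \emph{S\'emin. Congr.} 7, Soc. Math. France, 2003.

\bibitem{GI} L. Geatti and A. Iannuzzi, Invariant envelopes of holomorphy in
the complexification of a Hermitian symmetric space, arXiv:1310.7339.

\bibitem{GK} S. Gindikin and B. Kr\"otz, Invariant Stein domains in Stein
symmetric spaces and a nonlinear complex convexity theorem, \emph{Int. Math.
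Res. Not.} (2002).

\bibitem{GLS} F. Golse, E. Leichtnam and M. Stenzel, Intrinsic microlocal
analysis and inversion formulae for the heat equation on compact real-analytic
Riemannian manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 29 (1996).

\bibitem{Go} R. Goodman, Analytic domination by fractional powers of a positive
operator, \emph{J. Funct. Anal.} 3 (1969).

\bibitem{H1} B. C. Hall, The Segal--Bargmann ``coherent state'' transform for
compact Lie groups, \emph{J. Funct. Anal.} 122 (1994).

\bibitem{H2} B. C. Hall, The inverse Segal--Bargmann transform for compact Lie
groups, \emph{J. Funct. Anal.} 143 (1997).

\bibitem{H3} B. C. Hall, Harmonic analysis with respect to heat kernel measure,
\emph{Bull. Amer. Math. Soc.} 38 (2001).

\bibitem{HM1} B. C. Hall and J. J. Mitchell, The Segal--Bargmann transform for
noncompact symmetric spaces of the complex type, \emph{J. Funct. Anal.} 227
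(2005).

\bibitem{HM2} B. C. Hall and J. J. Mitchell, Isometry theorem for the
Segal--Bargmann transform on a noncompact symmetric space of the complex type,
\emph{J. Funct. Anal.} 254 (2008); arXiv:0707.0874.

\bibitem{HM3} B. C. Hall and J. J. Mitchell, The Segal--Bargmann transform for
compact quotients of symmetric spaces of the complex type, arXiv:0710.0012.

\bibitem{HM4} B. C. Hall and J. J. Mitchell, The Segal--Bargmann transform for
odd-dimensional hyperbolic spaces, arXiv:1507.03569.

\bibitem{He1} S. Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces}, Academic Press, 1978.

\bibitem{He2} S. Helgason, \emph{Groups and Geometric Analysis}, Academic
Press, 1984.

\bibitem{KOS} B. Kr\"otz, G. \'Olafsson and R. J. Stanton, The image of the
heat kernel transform on Riemannian symmetric spaces of the noncompact type,
\emph{Int. Math. Res. Not.} (2005).

\bibitem{KS1} B. Kr\"otz and R. J. Stanton, Holomorphic extensions of
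representations I: automorphic functions, \emph{Ann. of Math.} 159 (2004).

\bibitem{KS2} B. Kr\"otz and R. J. Stanton, Holomorphic extensions of
representations II: geometry and harmonic analysis, \emph{Geom. Funct. Anal.}
15 (2005).

\bibitem{KTX} B. Kr\"otz, S. Thangavelu and Y. Xu, The heat kernel transform
for the Heisenberg group, \emph{J. Funct. Anal.} 225 (2005).

\bibitem{Ne} E. Nelson, Analytic vectors, \emph{Ann. of Math.} 70 (1959).

\bibitem{OS} G. \'Olafsson and H. Schlichtkrull, Representation theory, Radon
transform and the heat equation on a Riemannian symmetric space,
arXiv:0707.0803.

\bibitem{Se} I. E. Segal, The complex-wave representation of the free boson
field, in \emph{Topics in Functional Analysis}, Academic Press, 1978.

\bibitem{St1} M. B. Stenzel, The Segal--Bargmann transform on a symmetric space
of compact type, \emph{J. Funct. Anal.} 165 (1999).

\bibitem{St2} M. B. Stenzel, An inversion formula for the Segal--Bargmann
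transform on a symmetric space of non-compact type, \emph{J. Funct. Anal.} 240
(2006).

\end{thebibliography}

\end{document}
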